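\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ov}{\overline}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
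\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\chr}{char}

\begin{document}
\title{Good semisimple elements in tame and wild tori of $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a tamely ramified reductive group $G$ over a non-archimedean local field of residual characteristic $p$. We prove that if $p$ is a pretty good prime for $G$, then a non-trivial positive-depth Moy--Prasad coset of any maximal torus, tame or not, contains a good element exactly when its depth is $p$-integral. We also prove that this statement fails for every other $p$. In addition, we classify the groups for which all such cosets of all tame maximal tori contain good elements, and the groups all of whose tori are tame. The same results hold for Lie algebras in characteristic zero. In characteristic $p$, the Lie algebra of a tame maximal torus has a good element in every non-trivial coset, with no hypothesis on $p$.
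\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{MSC2020: Primary 20G25, 20G07; Secondary 22E50, 22E35}
\footnotetext{Keywords: good semisimple elements, Moy--Prasad filtrations, tame and wild maximal tori, pretty good primes}}

\tableofcontents

\section{Introduction}
Good elements, introduced by Adler (\cite{Adler}), are the basic tool for descending from a reductive $p$-adic group to smaller groups one depth at a time. An element of depth $r$ in the Lie algebra of a tamely ramified maximal torus is good if each of its non-zero root values has valuation exactly $r$, and there is a similar notion in the group. To carry out the descent one needs to represent a given Moy--Prasad coset of a torus by a good element. This is a hypothesis in work on the exhaustion of supercuspidal representations (\cite{Kim}), on product expansions and characters (\cite{AS}), and on cocenters of Hecke algebras (\cite{HK}). In this paper we find the exact conditions under which it holds.

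Let $G$ be a reductive group over a non-archimedean local field $k$ of residual characteristic $p$, with absolute Weyl group $W$. We suppose in the introduction that $G$ splits over a tame extension, since otherwise it has no good elements. Fintzen proved that if $p\nmid\abs W$, then all tori of $G$ are tame, and every non-trivial coset in the Lie algebra of a maximal torus, or of positive depth in the torus itself, contains a good element (\cite[Corollary~2.6, Theorems~3.3 and~3.6]{Fintzen}). She also showed that $p\nmid\abs W$ is necessary for all tori to be tame, apart from certain inner forms of type $A_n$, $D_l$ and $E_6$. For those forms, both the precise set of primes and the existence of good elements were left open (\cite[Remarks~2.5 and~3.4]{Fintzen}).

In Section~\ref{sec-tame} we finish this classification: all tori of $G$ are tame if and only if $p$ does not divide an explicit integer $N(G)$, see Theorem~\ref{Thm-tame} and Corollary~\ref{Cor-tame}.

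In Section~\ref{sec-good} we allow arbitrary maximal tori and arbitrary $p$, and give a criterion for a single coset to contain a good element (Theorem~\ref{Thm-coset}). The depth of a good element always lies in $\bZ_{(p)}$. We deduce that this is the only obstruction when $p$ is \emph{pretty good} in the sense of Herpel (\cite{Herpel}), even if the torus is wildly ramified (Theorem~\ref{Thm-exist}). Pretty good means that $p$ is good for the root system $\Phi$ and divides neither the order $z_G$ of the torsion subgroup of $X^*/\bZ\Phi$ nor the order $f_G$ of the fundamental group of the derived group. This is no condition for $\GL_n$, and it means $p\ne2$ for $\Sp_{2n}$ and $\SO_{2n+1}$, whereas $p\nmid\abs W$ forces $p>n$. For $E_6$, $E_7$ and $E_8$ it means that $p$ exceeds $3$, $3$ and $5$, in place of $5$, $7$ and $7$.

In Section~\ref{sec-necessity} we construct cosets without good elements, for every form of $G$ over every $k$ that violates our hypotheses. The outcome is our main result, Theorem~\ref{Thm-main}. It gives the following equivalences for non-trivial cosets of positive depth in the group, and for non-trivial cosets in the Lie algebra if $\chr k=0$.
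\begin{center}
\begin{tabular}{|l|l|}
\hline
good elements exist in & if and only if\\ \hline
all cosets of all tame maximal tori & $p$ is good and $p\nmid z_G$\\
all cosets with depth in $\bZ_{(p)}$ of all maximal tori & $p$ is good and $p\nmid z_Gf_G$\\
all cosets of all maximal tori & $p\nmid N(G)$\\ \hline
\end{tabular}
\end{center}
The last line is the sharp form of Fintzen's theorems. It says that the two customary assumptions, tameness of all tori and existence of good elements in all cosets, are equivalent. Lie algebras in characteristic $p$ behave differently, since there the first line needs no condition at all. Remark~\ref{Rem-char-p} describes what we prove and what we leave open in that case.

The earlier existence results known to us all concern tame tori. For $\GL_n$ they go back to Howe (\cite{Howe}). Adler and Roche (\cite[Section~5]{AR}) considered Lie algebras, for some special groups and for general groups with $p$ large. Fintzen observed in \cite[Remark~3.4]{Fintzen} that for a tame torus her proof only needs $p$ to be good, prime to $z_G$, and prime to the indices of connection of the proper Galois-stable Levi subsystems. For characters of tame tori, Kaletha constructed Howe factorizations when $p$ is good and $p\nmid f_G$ (\cite[Proposition~3.6.7]{Kaletha}); the ``if'' half of the first line above is the counterpart for elements of his result. The condition $r\in\bZ_{(p)}$ also appears, for a different purpose, in work of Chen, DeBacker and Tsai on Moy--Prasad types (\cite{CDT}). We take from \cite{Fintzen} the use of the roots that vanish on a coset and the method of producing tori from Weyl group cocycles. Our treatment of wild tori rests on a theorem of Steinberg on torsion primes (\cite{Steinberg}).

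\medskip
\textbf{Notation.} The field $k$ may have any characteristic. We fix a uniformizer $\varpi$ and a separable closure $k^s$, and normalize the valuation on $k^s$ by $\val(\varpi)=1$. We write $\Gamma\supset I\supset P$ for $\Gal(k^s/k)$ and its inertia and wild inertia subgroups, and $k^t$ for the fixed field of $P$. Thus $k^t$ has value group $\bZ_{(p)}$ and the same residue field $\ov\bF_p$ as $k^s$. For $k\subset E\subset k^s$, the symbols $\cO_E$, $\cP_E$, $\ff_E$ and $\Gamma_E$ stand for the ring of integers, its maximal ideal, the residue field and $\Gal(k^s/E)$. We let $E_r$ and $E_{r+}$ be the sets of elements of valuation $\ge r$ and $>r$. Galois actions and cocycles are always continuous.

Reductive groups are connected, and tori are defined over $k$. A torus or reductive group is \emph{tame} if it splits over $k^t$, and \emph{wild} otherwise. The based root datum of $G_{k^s}$ has character lattice $X^*$, cocharacter lattice $X_*$, roots $\Phi$, coroots $\check\Phi$ and simple roots $\Delta$, numbered as in \cite{Bourbaki}. The Galois action on it is denoted by $\mu:\Gamma\to\Aut(X^*)$. We let $\widetilde\Delta$ be the union of $\Delta$ with the lowest roots of the irreducible components of $\Phi$. We equip $V=\bR\Phi$ with an $\Aut(\Phi)$-invariant inner product. For $\Psi\subset\Phi$, the group generated by the reflections in the elements of $\Psi$ is $W(\Psi)$. We write $z_G$ and $f_G$ for the orders of the torsion subgroups of $X^*/\bZ\Phi$ and $X_*/\bZ\check\Phi$.

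\section{Criterion for tame tori}\label{sec-tame}
Call a continuous homomorphism $\rho:\Gamma\to\Aut(X^*)$ \emph{admissible} if $\rho(\sigma)\in W\mu(\sigma)$ for all $\sigma\in\Gamma$. Let $T$ be a maximal torus of $G$. The choice of a Borel subgroup of $G_{k^s}$ containing $T_{k^s}$ identifies the character lattice of $T_{k^s}$ with $X^*$, and we always make such an identification. The Galois action then becomes an admissible homomorphism $\rho_T$, the \emph{type} of $T$. Changing the Borel subgroup conjugates $\rho_T$ by an element of $W$. The torus $T$ is tame if and only if $\rho_T(P)=1$.

We will use the following known result.

\begin{Prop}\label{Prop-realize}
Every admissible $\rho$ with $V^{\rho(\Gamma)}=0$ is the type of a maximal torus of $G$.
\end{Prop}
\begin{proof}
An admissible homomorphism is determined by its action on $V$, so we may take $G$ adjoint. In the quasi-split inner form of $G$, every admissible homomorphism is the type of a maximal torus (\cite[Main Theorem~1.1]{Raghunathan}, see also \cite{Gille}). A torus of type $\rho$ is elliptic, and elliptic maximal tori transfer to all inner forms (\cite[\S10]{Kottwitz}, \cite[Lemma~3.2.1]{Kaletha}).
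\end{proof}

The next lemma arranges ellipticity without changing the action of inertia. It is a variant of the existence of twisted Coxeter elements (\cite[\S7]{Springer}).

\begin{Lemma}\label{Lemma-twist}
Let $\rho$ be admissible, and let $\Sigma\subset\widetilde\Delta$ be a $\rho(\Gamma)$-stable subset that spans $V$. Then $G$ has a maximal torus $T$ with $\rho_T|_I=\rho|_I$ and $\rho_T(\sigma)\in W(\Sigma)\rho(\sigma)$ for all $\sigma\in\Gamma$.
\end{Lemma}
\begin{proof}
Put $V'=V^{\rho(I)}$, and let $W'$ be the centralizer of $\rho(I)$ in $W(\Sigma)$. The space $V'$ is spanned by the vectors $a_J=\sum_{\alpha\in J}\alpha$, where $J$ runs over the $\rho(I)$-orbits in $\Sigma$.

If $J$ is linearly dependent, then it contains the whole extended diagram of a component of $\Phi$. So its elements satisfy a non-trivial relation with non-negative coefficients, and averaging over $\rho(I)$ gives $a_J=0$. Otherwise $J$ is a basis of the root system $W(J)J$. The unique element $w_J\in W(J)$ with $w_JJ=-J$ then lies in $W'$. It acts on $V'$ as the reflection in $a_J$, because the orthogonal projection of $V'$ to $\bR J$ is $\bR a_J$.

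A vector of $\bigwedge^iV'$ that is fixed by the reflection in $a_J$ is killed by contraction with $a_J$. Since the $a_J$ span $V'$, we get $(\bigwedge^iV')^{W'}=0$ for $i>0$. Let $\phi\in\Gamma$ be a Frobenius element, and put $F=\rho(\phi)$. Then
$$\frac1{\abs{W'}}\sum_{w\in W'}\det(1-wF\mid V')=\sum_{i\ge0}(-1)^i\tr\Big(\frac1{\abs{W'}}\sum_{w\in W'}wF\ \Big|\ {\textstyle\bigwedge^i}V'\Big)=1.$$
Hence there is $w\in W'$ such that $wF$ fixes no non-zero vector of $V'$.

We have $\Gamma=I\rtimes\phi^{\widehat\bZ}$. The element $wF$ has finite order and acts on $\rho(I)$ by conjugation in the same way as $F$. So $\rho'(\tau\phi^n)=\rho(\tau)(wF)^n$, for $\tau\in I$ and $n\in\widehat\bZ$, defines a continuous homomorphism. It satisfies $\rho'(\sigma)\in W(\Sigma)\rho(\sigma)$ and $V^{\rho'(\Gamma)}=0$. Now apply Proposition~\ref{Prop-realize}.
\end{proof}

Taking $\rho=\mu$ and $\Sigma=\Delta$, we recover the standard equivalences
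\begin{equation}\label{eq-tame}
G\text{ is tame}\iff\mu(P)=1\iff G\text{ has a tame maximal torus}.
\end{equation}

For absolutely simple $G$ we define $N(G)$ by Table~\ref{table-N}.

\begin{table}[h]\centering\small
\begin{tabular}{|l|c|}
\hline
$G$ & $N(G)$\\ \hline
adjoint group $\PGL_m(D)$, with $D$ a central division algebra of degree $d$ & $d\cdot m!$\\
non-split inner form of split $D_l$, with $l\ge5$ prime & $2^{l-1}(l-1)!$\\
non-split inner form of split $E_6$ & $2^7\cdot3^4$\\
all other absolutely simple groups & $\abs W$\\ \hline
\end{tabular}
\caption{The integer $N(G)$}\label{table-N}
\end{table}

\begin{Thm}\label{Thm-tame}
Let $G$ be absolutely simple. All tori of $G$ are tame if and only if $p\nmid N(G)$.
\end{Thm}
\begin{proof}
It is enough to consider maximal tori, and we may take $G$ adjoint. The last row of the table is \cite[Theorem~2.4, Part~1]{Fintzen}. For the two middle rows, Part~2 of that theorem states that all tori are tame if $p\nmid\abs W$, and that some torus is wild if $p\mid N(G)$. This leaves two cases.

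\emph{Case 1: $G=\PGL_m(D)$.} The maximal tori of $G$ are the images of the tori $\Res_{L/k}\bG_m$, where $L=\prod_jL_j\subset M_m(D)$ is an \'etale subalgebra of dimension $md$. Such a torus is tame if and only if all the fields $L_j$ are tame over $k$. Decomposing by the idempotents of $L$ shows that $[L_j:k]=m_jd$ with $\sum m_j=m$. Conversely, every \'etale algebra of this shape embeds in $M_m(D)$, because $D$ is split by every extension whose degree is divisible by $d$. If $p\nmid d\cdot m!$, then all $[L_j:k]$ are prime to $p$. If $p\mid d\cdot m!$, then $p\mid m_1d$ for some $1\le m_1\le m$, and we may take $L_1$ separable and totally ramified of degree $m_1d$.

\emph{Case 2: $G$ is a non-split inner form of split $D_p$ with $p\ge5$, or of split $E_6$ with $p=5$.} Normalize the roots to have squared length $2$, and let $\omega_i$ be the fundamental weights. Put $j=p$ for $D_p$ and $j=5$ for $E_6$.

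Suppose that $T$ is a wild maximal torus. We have $\rho_T(\Gamma)\subset W$ and $p^2\nmid\abs W$, so $\rho_T(P)$ is a Sylow $p$-subgroup of $W$. After conjugation, it is generated by a Coxeter element of the subsystem of type $A_{p-1}$ with basis $\alpha_1,\dots,\alpha_{p-1}$. As $P$ is normal in $\Gamma$, the group $\rho_T(\Gamma)$ preserves
$$U=V^{\rho_T(P)}=\{\alpha_1,\dots,\alpha_{p-1}\}^\perp.$$
For $D_p$ we have $U=\bR\omega_p$. For $E_6$ we have $U=\bR\omega_5+\bR\omega_6$, and $a\omega_5+b\omega_6$ has squared length $(5(2a+b)^2+3b^2)/6$. For integers $a,b$ this equals $2$ only if $(a,b)=\pm(-1,2)$. So $\pm\alpha_6$ are the only roots in $U$, and $\rho_T(\Gamma)$ preserves $U\cap\alpha_6^\perp=\bR\omega_5$.

In both types, then, $\rho_T(\sigma)\omega_j=\pm\omega_j$ for all $\sigma$. The sign is always $+$, because $w\omega_j-\omega_j\in\bZ\Phi$ for $w\in W$, while $2\omega_j\notin\bZ\Phi$. Hence the $j$-th fundamental coweight is a cocharacter of $T$ defined over $k$. It determines a parabolic $k$-subgroup of type $\Delta-\{\alpha_j\}$, so $\alpha_j$ is circled in the Tits index of $G$.

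By the classification over local fields (\cite[Table~II]{Tits-index}, \cite[\S4]{Tits}), the index of $G$ is ${}^1D^{(1)}_{p,p-2}$, ${}^1D^{(2)}_{p,(p-3)/2}$ or ${}^1E^{16}_{6,2}$. The circled roots are $\{\alpha_1,\dots,\alpha_{p-2}\}$, $\{\alpha_2,\alpha_4,\dots,\alpha_{p-3}\}$ and $\{\alpha_2,\alpha_4\}$, respectively. None of these sets contains $\alpha_j$, a contradiction.
\end{proof}

For general $G$, write the adjoint group as $\prod_i\Res_{k_i/k}G_i$, with $k_i/k$ finite separable and $G_i$ absolutely simple over $k_i$. Put $N(G)=\prod_iN(G_i)$.

\begin{Cor}\label{Cor-tame}
All tori of a reductive group $G$ are tame if and only if $G$ is tame and $p\nmid N(G)$.
\end{Cor}
\begin{proof}
By \eqref{eq-tame} we may assume that $G$ is tame. Then each $k_i/k$ is tame, and $\rho_T(P)\subset W$ for every maximal torus $T$. Since $W$ acts faithfully on $\Phi$, the torus $T$ is tame if and only if its image in the adjoint group is. These images are exactly the tori $\prod_i\Res_{k_i/k}T_i$ with $T_i$ a maximal $k_i$-torus of $G_i$. So the claim follows from Theorem~\ref{Thm-tame}.
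\end{proof}

\section{Criterion for good elements}\label{sec-good}
Let $T$ be a torus with character lattice $X^*$ and Lie algebra $\ft=\Lie(T)(k)$. Then
$$\ft=\Hom_\Gamma(X^*,k^s)\qquad\text{and}\qquad T(k)=\Hom_\Gamma(X^*,(k^s)^\times).$$
To treat both at once, for $\chi\in X^*$ we put
$$x_\chi=d\chi(x)\quad\text{if }x\in\ft,\qquad\qquad x_\chi=\chi(x)-1\quad\text{if }x\in T(k).$$
Let $T(k)_0$ be the group of integral points of the connected N\'eron model of $T$. It is open in $T(k)$ and functorial in $T$. The Moy--Prasad filtrations are
\begin{align*}
\ft_r&=\{x\in\ft\mid\val(x_\chi)\ge r\text{ for all }\chi\in X^*\}&&(r\in\bR),\\
T(k)_r&=\{x\in T(k)_0\mid\val(x_\chi)\ge r\text{ for all }\chi\in X^*\}&&(r>0).
\end{align*}
Strict inequalities define $\ft_{r+}$ and $T(k)_{r+}$. If $T$ is tame, then $T(k)_0$ may be replaced by $T(k)$ in the second formula; see the beginning of \cite[Section~3]{Fintzen}.

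\begin{Def}
A \emph{Lie algebra coset} of $T$ of depth $r$ is a non-trivial element of $\ft_r/\ft_{r+}$. A \emph{group coset} of $T$ of depth $r>0$ is a non-trivial element of $T(k)_r/T(k)_{r+}$. A \emph{coset} is either of these.

An element $x$ of $\Lie(G)(k)$ or $G(k)$ is \emph{good of depth $r$} if it lies in a coset of depth $r$ of some tame maximal torus $T'$ of $G$, and for each root $\alpha$ of $T'$ either $x_\alpha=0$ or $\val(x_\alpha)=r$.
\end{Def}

This is the notion of \cite[Definitions~3.1 and~3.5]{Fintzen}. A good element may also lie in wild maximal tori, and the following lemma recognizes it there.

\begin{Lemma}\label{Lemma-good}
Let $x$ lie in a coset of depth $r$ of an arbitrary maximal torus $T$ of $G$, and put $\Psi=\{\alpha\in\Phi\mid x_\alpha=0\}$. Then $x$ is good if and only if $\val(x_\alpha)=r$ for all $\alpha\in\Phi-\Psi$ and $\rho_T(P)\subset W(\Psi)$. In that case $x$ is good of depth $r$, all $x_\chi$ lie in $k^t$, and $r\in\bZ_{(p)}$.
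\end{Lemma}
\begin{proof}
Let $M$ be the subgroup generated by $T$ and the root groups for $\Psi$. It is the identity component of the centralizer of $x$, and it is reductive with root system $\Psi$ (\cite[13.19]{Borel}, \cite[2.14 and 3.7]{Steinberg}). It is defined over $k$ because $\Psi$ is Galois stable.

If a maximal torus $T'$ of $G$ (or its Lie algebra) contains $x$, then $T'$ centralizes $x$, so $T'\subset M$. Conversely, a maximal torus $T'$ of $M$ is conjugate to $T$ under $M(k^s)$, which fixes $x$. So $T'$ (or its Lie algebra) contains $x$, and the character values and root values of $x$ are the same for $T'$ as for $T$.

Thus $x$ is good if and only if the condition on root values holds and $M$ has a tame maximal torus, and its depth is then $r$. By \eqref{eq-tame} applied to $M$, the second condition means that $P$ acts trivially on the based root datum of $M$, that is, $\rho_T(P)\subset W(\Psi)$.

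In this case $\tau\chi-\chi\in\bZ\Psi$ for $\tau\in P$ and $\chi\in X^*$. So $\tau(x_\chi)=x_{\tau\chi}=x_\chi$. Hence $x_\chi\in k^t$, and $r=\min_\chi\val(x_\chi)\in\bZ_{(p)}$.
\end{proof}

Put $\fF_r=(k^s)_r/(k^s)_{r+}$. This is an $\ov\bF_p$-vector space on which $P$ acts trivially. For $r>0$ we also view it as a quotient of $1+(k^s)_r$, via $y\mapsto y-1$. If $C$ is a coset of $T$ of depth $r$ and $x\in C$, then
$$\ell_C:X^*\to\fF_r,\qquad\chi\mapsto x_\chi+(k^s)_{r+},$$
is a non-zero $\Gamma$-equivariant homomorphism, which we call the \emph{leading term}. The coset $C$ consists of all elements of $\ft_r$, or of $T(k)_r$, with this leading term. The set
$$\Phi_C=\{\alpha\in\Phi\mid\ell_C(\alpha)=0\}$$
is $\Gamma$-stable. Finding a good element in $C$ requires lifting $\ell_C$ equivariantly in such a way that $\Phi_C$ is still killed.

\begin{Lemma}\label{Lemma-lift}
Let $A$ be a finitely generated abelian group with an action of $\Gamma/P$. Let $r\in\bZ_{(p)}$, and let $\ell:A\to\fF_r$ be a $\Gamma$-equivariant homomorphism.
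\begin{enumerate}[label=(\arabic*)]
\item If $A$ is free or $\chr k=p$, then $\ell$ lifts to an equivariant homomorphism $A\to(k^t)_r$.
\item If $A$ is free and $r>0$, then $\ell$ lifts to an equivariant homomorphism $A\to1+(k^t)_r$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Since $r\in\bZ_{(p)}$, the map $(k^t)_r\to\fF_r$ is onto. Choose a finite tame Galois extension $E/k$ such that $\Gamma_E$ acts trivially on $A$ and $\ell(A)\subset E_r/E_{r+}$. By tameness there is $a\in\cO_E$ with $\Tr_{E/k}(a)=1$.

If $A$ is free, then $a\ell$ lifts to a homomorphism $g$ from $A$ to $E_r$, or to $1+E_r$ in case (2). If $\chr k=p$, then a lift $g:A\to E_r$ exists for every $A$, because $E_r\to E_r/E_{r+}$ is a surjection of $\bF_p$-vector spaces and so has a section. The sum, or in case (2) the product, of the maps $\sigma\circ g\circ\sigma^{-1}$ for $\sigma\in\Gal(E/k)$ is equivariant. It lifts $\sum_\sigma\sigma(a)\ell=\ell$.
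\end{proof}

Call a real number $r>0$ \emph{exceptional} if $r=\val(\zeta-1)$ for a root of unity $\zeta\in k^t$. If $\chr k=p$, there are no exceptional numbers. If $\chr k=0$, there are finitely many, since they lie in $\bZ_{(p)}$ and have the form $\val(p)/(p^{n}(p-1))$ with $n\ge0$.

\begin{Thm}\label{Thm-coset}
Let $G$ be any reductive group over $k$, let $T$ be any maximal torus of $G$, and let $C$ be a coset of $T$ of depth $r$. Consider the conditions
\begin{enumerate}[label=(\alph*)]
\item $r\in\bZ_{(p)}$,
\item $\rho_T(P)\subset W(\Phi_C)$,
\item $\ell_C$ vanishes on $X^*\cap\bQ\Phi_C$.
\end{enumerate}
If $C$ is a Lie algebra coset and $\chr k=p$, then $C$ contains a good element if and only if (a) and (b) hold.

In all other cases, (a), (b) and (c) together imply that $C$ contains a good element. Conversely, if $C$ contains a good element, then (a) and (b) hold, and so does (c) unless $C$ is a group coset of exceptional depth.
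\end{Thm}
\begin{proof}
Suppose that $x\in C$ is good. By Lemma~\ref{Lemma-good}, we have $\{\alpha\mid x_\alpha=0\}=\Phi_C$, and (a) and (b) hold. Let $\chi\in X^*$ and $n\ge1$ satisfy $n\chi\in\bZ\Phi_C$. In the Lie algebra case $nx_\chi=0$, so $x_\chi=0$ if $\chr k=0$. In the group case $\chi(x)$ is an $n$-th root of unity in $k^t$, so $\val(x_\chi)\ne r$ unless $r$ is exceptional. This gives (c) in the stated cases.

For the other direction, put $A=X^*/\bZ\Phi_C$ if $C$ is a Lie algebra coset and $\chr k=p$. Otherwise put $A=X^*/(X^*\cap\bQ\Phi_C)$, which is free. The map $\ell_C$ factors through $A$, by (c) in the second case. By (b), the group $P$ acts trivially on $A$. By (a) and Lemma~\ref{Lemma-lift}, there is an element $x$ of $\ft$, or of $T(k)$, that lifts $\ell_C$ and factors through $A$ when viewed as a homomorphism on $X^*$.

In the group case we must check that $x\in T(k)_0$. The element $x$ lies in the subtorus $S\subset T$ with character lattice $A$. This subtorus is tame, so $x\in S(k)_r\subset S(k)_0\subset T(k)_0$.

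Thus $x\in C$ in all cases. We have $x_\alpha=0$ for $\alpha\in\Phi_C$, and $\val(x_\alpha)=r$ for the other roots. By (b) and Lemma~\ref{Lemma-good}, the element $x$ is good.
\end{proof}

\begin{Rem}
The exception is needed. If $k$ contains a primitive $p$-th root of unity $\zeta$, then the scalar matrix $\zeta\in\SL_p(k)$ is good, but its coset in the diagonal torus violates (c).
\end{Rem}

We next give conditions on $p$ that make (b) and (c) automatic. The prime $p$ is \emph{good} if $\bZ\Phi/\bZ\Psi$ has no $p$-torsion for every subset $\Psi\subset\Phi$. Equivalently, $p$ is not a coefficient of the highest root of any component. The systems $\Phi$ and $\check\Phi$ have the same good primes. For these facts see \cite[I.4]{SS} and \cite[Lemma~2.10]{Herpel}. The prime $p$ is a \emph{torsion prime} for $G$ if $X_*/\bZ\check\Psi$ has $p$-torsion for some $\Psi$ with $\Psi=\Phi\cap\bZ\Psi$.

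The first two parts of the next lemma are standard (compare \cite[Lemma~2.12]{Herpel}), and the third is due to Steinberg (\cite{Steinberg}). We include the short proofs.

\begin{Lemma}\label{Lemma-primes}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item If $p$ is good and $p\nmid z_G$, then $X^*/\bZ\Psi$ has no $p$-torsion for every $\Psi\subset\Phi$.
\item If $p$ is good and $p\nmid f_G$, then $p$ is not a torsion prime for $G$.
\item Suppose that $p$ is not a torsion prime for $G$. If $\ell$ is a homomorphism from $X^*$ to an $\bF_p$-vector space, then every $w\in W$ that fixes $\ell$ lies in $W(\Phi\cap\ker\ell)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The group $X^*/\bZ\Psi$ is an extension of $X^*/\bZ\Phi$ by $\bZ\Phi/\bZ\Psi$, which gives (1). The same argument for the dual root datum gives (2).

For (3), write $\ell=\sum_{i=1}^n\pair{\lambda_i}{\cdot}\,b_i$, with $\lambda_i\in X_*$ and with the $b_i$ linearly independent over $\bF_p$. Then $w\lambda_i\equiv\lambda_i$ modulo $pX_*$ for each $i$. Put
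$$\Psi_j=\{\alpha\in\Phi\mid\pair{\lambda_i}{\alpha}\in p\bZ\text{ for all }i\le j\}.$$
Then $\Psi_j=\Phi\cap\bZ\Psi_j$, $\Psi_0=\Phi$ and $\Psi_n=\Phi\cap\ker\ell$. Assume inductively that $w\in W(\Psi_{j-1})$. The element $\nu=(\lambda_j-w\lambda_j)/p$ of $X_*$ satisfies $p\nu\in\bZ\check\Psi_{j-1}$, and hence $\nu\in\bZ\check\Psi_{j-1}$. So $v\mapsto wv+\nu$ belongs to the affine Weyl group of $\Psi_{j-1}$, and it fixes $\lambda_j/p$. It is therefore a product of reflections in affine root hyperplanes through $\lambda_j/p$ (\cite[V.3.3, Proposition~2]{Bourbaki}). Taking linear parts gives $w\in W(\Psi_j)$.
\end{proof}

\begin{Thm}\label{Thm-exist}
Let $G$ be tame, let $T$ be any maximal torus of $G$, and let $C$ be a coset of $T$ of depth $r$. Assume both of the following.
\begin{enumerate}[label=(\roman*)]
\item Either $T$ is tame, or $p$ is not a torsion prime for $G$.
\item Either $p$ is good and $p\nmid z_G$, or $C$ is a Lie algebra coset and $\chr k=p$.
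\end{enumerate}
Then $C$ contains a good element if and only if $r\in\bZ_{(p)}$. The condition on $r$ is automatic if $T$ is tame. Both (i) and (ii) hold if $p$ is good and $p\nmid z_Gf_G$.
\end{Thm}
\begin{proof}
We check the conditions of Theorem~\ref{Thm-coset}. If $T$ is tame, then (b) is trivial, and (a) holds because all character values lie in $k^t$. In general $\rho_T(P)\subset W$, since $G$ is tame. The map $\ell_C$ is equivariant and $P$ acts trivially on $\fF_r$, so $\rho_T(P)$ fixes $\ell_C$. If $p$ is not a torsion prime, Lemma~\ref{Lemma-primes}(3) now gives (b).

If $p$ is good and $p\nmid z_G$, then the index of $\bZ\Phi_C$ in $X^*\cap\bQ\Phi_C$ is prime to $p$ by Lemma~\ref{Lemma-primes}(1). As $\fF_r$ is killed by $p$, condition (c) follows. The last assertion follows from Lemma~\ref{Lemma-primes}(2).
\end{proof}

\section{Necessity of the conditions}\label{sec-necessity}
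To show that the hypotheses of Theorem~\ref{Thm-exist} are sharp, we will construct leading terms over $k^t$ and bring them down to $k$ by a weighted trace. We begin with an observation and two lemmas.

Let $E/k$ be a finite tame Galois extension. For $h\in\Gal(E/k)$ define a character
$$\theta_h:E^\times\to\ff_E^\times,\qquad z\mapsto h(z)/z \bmod \cP_E.$$
If $\theta_h=\theta_{h'}$, then $h^{-1}h'$ lies in the wild inertia subgroup of $\Gal(E/k)$, which is trivial. By Dedekind's lemma, the $\theta_h$ are therefore linearly independent over $\ov\bF_p$.

\begin{Lemma}\label{Lemma-descent}
Let $T$ be a maximal torus of $G$, let $\eta\in X^*$, and let $\Psi\subset\Phi$ be $\rho_T(\Gamma)$-stable. Suppose that $Y\in\Lie(T)(k^t)$ satisfies
$$\val(d\chi(Y))\ge0\ \ (\chi\in X^*),\qquad\val(d\alpha(Y))>0\ \ (\alpha\in\Psi),\qquad\val(d\eta(Y))=0.$$
Then $T$ has both Lie algebra cosets and group cosets $C$, of arbitrarily large depth in $\bZ_{(p)}$, with $\Psi\subset\Phi_C$ and $\ell_C(\eta)\ne0$.
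\end{Lemma}
\begin{proof}
Choose a finite tame Galois extension $E/k$ with $Y\in\Lie(T)(E)$. The first two displayed conditions also hold for every Galois conjugate of $Y$. By the independence of the $\theta_h$, there is $z\in E^\times$ such that $\sum_h(h(z)/z)\,d\eta(hY)$ is a unit, where $h$ runs over $\Gal(E/k)$. Put $r=\val(z)\in\bZ_{(p)}$ and $X=\sum_hh(zY)\in\ft$. Then $X\in\ft_r$ and $\val(d\eta(X))=r$, while $\val(d\alpha(X))>r$ for $\alpha\in\Psi$. The cosets of the elements $\varpi^nX$ are the required Lie algebra cosets.

Since $T$ is smooth, there is a $k$-analytic map $t\mapsto\gamma(t)\in T(k)$, defined near $0\in k$, with $\gamma(0)=1$ and derivative $X$ at $0$. For $\chi$ in a basis of $X^*$ we have $\chi(\gamma(t))=1+t\,d\chi(X)+O(t^2)$. Also $T(k)_0$ is open. So for all large $n$, the element $\gamma(\varpi^n)$ lies in $T(k)_{r+n}$ and has the same leading term as $\varpi^nX$.
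\end{proof}

The second lemma produces a wildly ramified cocycle whose ramification is small.

\begin{Lemma}\label{Lemma-cocycle}
Let $B\ne0$ be a finite $\bF_p$-vector space with an action of $\Gamma/P$. There is a cocycle $c:\Gamma\to B$ such that the homomorphism $c|_P$ is non-zero, and such that the fixed field $K$ of $\ker(c|_P)$ contains an element $a$ with $\Tr_{K/k^t}(a)=1$ and $\val(a)>-1$.
\end{Lemma}
\begin{proof}
Choose a finite tame Galois extension $E/k$, of ramification index $e\ge\abs B$, such that $\Gamma_E$ acts trivially on $B$. Put $H=\Gal(E/k)$, $v=e\cdot\val$ and $U^i=1+\cP_E^i$. Fix $b\in B-\{0\}$, and for $z\in E^\times$ set
$$s(z)=\sum_{h\in H}\theta_h(z)\otimes hb\ \in\ \ff_E\otimes_{\bF_p}B.$$
The function $s$ is not identically zero, by the independence of the $\theta_h$. It is invariant under multiplication of $z$ by $k^\times U^1$. Moreover $s(z^p)$ is obtained from $s(z)$ by applying Frobenius to the first factor. Choose $z$ with $s(z)\ne0$ and with $i=-v(z)$ positive and minimal. Multiplying by $\varpi$ shows that $i\le e$. We also have $p\nmid i$. Otherwise $z\in z_1^pU^1$ for some $z_1$, and $z_1$ would contradict minimality.

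We claim that $(E^\times)^p\cap U^i\subset U^{i+1}$. If $y^p\in U^i$, then $y=1+x$ with $x\in\cP_E$. Since $v(px)\ge e+1>i$, we have $y^p\equiv1+x^p$ modulo $\cP_E^{i+1}$. So $pv(x)\ge i$, and the inequality is strict because $p\nmid i$. This proves the claim.

Hence $U^i/U^{i+1}$ embeds in the $\bF_p$-vector space $E^\times/(E^\times)^pU^{i+1}$. Write $\tr$ for the trace from $\ff_E$ to $\bF_p$, and a bar for reduction modulo $\cP_E$. We obtain a homomorphism $\psi:E^\times/U^{i+1}\to B$ with $\psi(1+x)=\tr(\ov{zx})\,b$ for $x\in\cP_E^i$. The homomorphism $\psi'=\sum_{h\in H}h\circ\psi\circ h^{-1}$ is trivial on $U^{i+1}$, and
$$\psi'(1+x)=\sum_{h\in H}\tr\big(\theta_h(z)\,\ov{zx}\big)\,hb\qquad(x\in\cP_E^i).$$
As $s(z)\ne0$ and the trace form is non-degenerate, $\psi'$ is non-trivial on $U^i$.

Use local class field theory to view $\psi$ and $\psi'$ as elements of $\Hom(\Gamma_E,B)=H^1(\Gamma_E,B)$. Let $c$ be a cocycle representing the corestriction of $\psi$ to $\Gamma$. The reciprocity map is $H$-equivariant, so $c|_{\Gamma_E}=\psi'$. The wild inertia group of $E$ is $P$, and it corresponds to $U^1$. Hence $c|_P\ne0$.

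Let $L/E$ be the abelian extension cut out by $\psi'$. Its degree $n$ is a power of $p$, and $n\le\abs B\le e$. Each character of $\Gal(L/E)$ has conductor exponent at most $i+1\le e+1$. By the conductor-discriminant formula (\cite[VI.3]{Serre}), the different satisfies
$$\val(\fD_{L/E})\le\frac{(n-1)(e+1)}{ne}<1.$$
The field $E_1=L\cap k^t$ is unramified over $E$, so $\fD_{L/E_1}=\fD_{L/E}$. The trace maps $\fD_{L/E_1}^{-1}$ onto $\cO_{E_1}$. So there is $a\in L$ with $\Tr_{L/E_1}(a)=1$ and $\val(a)>-1$. Since $K=Lk^t$ and $\Gal(K/k^t)=\Gal(L/E_1)$, this element has the required properties.
\end{proof}

We first settle the question for a single torus. In Proposition~\ref{Prop-torus} and Theorem~\ref{Thm-main}, the word ``coset'' may be read throughout as ``group coset''. If $\chr k=0$, it may instead be read throughout as ``Lie algebra coset''.

\begin{Prop}\label{Prop-torus}
Let $T$ be a maximal torus of $G$. Every coset of $T$ contains a good element if and only if $T$ is tame and $X^*/\bZ\Psi$ has no $p$-torsion for every $\rho_T(\Gamma)$-stable subset $\Psi\subset\Phi$.
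\end{Prop}
\begin{proof}
The two conditions imply (a), (b) and (c) of Theorem~\ref{Thm-coset} for every coset $C$, because $\Phi_C$ is $\Gamma$-stable.

Conversely, assume that every coset contains a good element. The depths of the cosets form a discrete set. By successive approximation, every element of $T(k)_{0+}$ is therefore a convergent product of good elements of $T(k)_{0+}$. In the Lie algebra case, every element of $\ft$ is a convergent sum of good elements of $\ft$. Let $\eta=\tau\chi-\chi$ with $\tau\in P$ and $\chi\in X^*$. By Lemma~\ref{Lemma-good}, we have $x_\eta=0$ for each of these good elements $x$. So $\eta$ is trivial on $T(k)_{0+}$, which is open and hence Zariski dense, or else $d\eta=0$ and $\chr k=0$. Either way $\eta=0$. Thus $T$ is tame.

Suppose now that $\Psi$ is stable and that $X^*/\bZ\Psi$ has $p$-torsion. Then this group has a non-trivial cyclic direct summand of $p$-power order. Let $\eta\in X^*\cap\bQ\Psi$ represent a generator of it. There is a homomorphism $X^*\to\bF_p$ that kills $\Psi$ but not $\eta$, and we lift it to some $\lambda\in X_*$. Apply Lemma~\ref{Lemma-descent} to $Y=d\lambda(1)$. We get a coset $C$ of non-exceptional depth with $\eta\in\bQ\Phi_C$ and $\ell_C(\eta)\ne0$. It violates (c), so it contains no good element, a contradiction.
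\end{proof}

\begin{Rem}
An individual torus can pass this test at a bad prime. For the unramified Coxeter torus of $G_2$, the non-empty stable sets are the short roots, the long roots and all roots. They span sublattices of index $1$, $3$ and $1$. So all its cosets contain good elements when $p=2$, but not when $p=3$.
\end{Rem}

We can now prove the main theorem.

\begin{Thm}\label{Thm-main}
Let $G$ be a reductive group over $k$ that splits over a tamely ramified extension.
\begin{enumerate}[label=(\arabic*)]
\item Every coset of every tame maximal torus of $G$ contains a good element if and only if $p$ is good and $p\nmid z_G$.
\item Every coset with depth in $\bZ_{(p)}$ of every maximal torus of $G$ contains a good element if and only if $p$ is good and $p\nmid z_Gf_G$.
\item Every coset of every maximal torus of $G$ contains a good element if and only if all tori of $G$ are tame, that is, if and only if $p\nmid N(G)$.
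\end{enumerate}
\end{Thm}

\begin{proof}[Proof of Part (1)]
Sufficiency follows from Theorem~\ref{Thm-exist}. If $p\mid z_G$, apply Proposition~\ref{Prop-torus} with $\Psi=\Phi$ to any tame maximal torus.

Suppose that $p$ is bad. In each component of $\Phi$ for which $p$ is bad, choose a simple root $\beta$ that has coefficient $p$ in the highest root and is fixed by all automorphisms of the diagram of that component. This is possible, since the second requirement only matters for $D_n$ and $E_6$. For $D_n$ we take $\alpha_2$. For $E_6$ we take $\alpha_2$ if $p=2$ and $\alpha_4$ if $p=3$. Make the same choice in isomorphic components.

Let $\Sigma$ be obtained from $\Delta$ by replacing each such $\beta$ by the lowest root of its component. Then $\Sigma$ is $\mu(\Gamma)$-stable, and $[\bZ\Phi:\bZ\Sigma]$ is a positive power of $p$. Lemma~\ref{Lemma-twist} with $\rho=\mu$ gives a tame maximal torus $T$ with $\rho_T(\Gamma)\subset W(\Sigma)\mu(\Gamma)$. The set $\Psi=\Phi\cap\bZ\Sigma$ is $\rho_T(\Gamma)$-stable, and $X^*/\bZ\Psi$ has $p$-torsion. By Proposition~\ref{Prop-torus}, some coset of $T$ contains no good element.
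\end{proof}

\begin{proof}[Proof of Part (2)]
Sufficiency follows from Theorem~\ref{Thm-exist}. Cosets of tame tori have depth in $\bZ_{(p)}$. So by Part (1) it remains to assume that $p\mid f_G$, and to find a coset with depth in $\bZ_{(p)}$ that has no good element.

\emph{Step 1: the torus.} Put $\Lambda=X_*\cap\bQ\check\Phi$. Let $\Omega$ be the stabilizer in $\Lambda\rtimes W$ of the fundamental alcove in $\bR\check\Phi$. The affine Weyl group $\bZ\check\Phi\rtimes W$ acts simply transitively on alcoves. So $\Omega$ maps isomorphically onto $\Lambda/\bZ\check\Phi$, an abelian group of order $f_G$. Being finite, $\Omega$ contains no non-trivial translation. We identify it with its image in $W$, and write the affine map belonging to $u\in\Omega$ as $v\mapsto uv+\lambda_u$. Thus
\begin{equation}\label{eq-omega}
\lambda_u\notin\bZ\check\Phi\qquad\text{for }u\ne1.
\end{equation}
The group $\Omega$ permutes the walls of the alcove, so its image in $W$ preserves $\widetilde\Delta$. It is normalized by $\mu(\Gamma)$.

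Let $B\ne1$ be the subgroup of elements of $\Omega$ of order dividing $p$, with $\Gamma/P$ acting by conjugation through $\mu$. Take $c$, $K$ and $a$ as in Lemma~\ref{Lemma-cocycle}. Then $\rho(\sigma)=c(\sigma)\mu(\sigma)$ is admissible and preserves $\widetilde\Delta$. Lemma~\ref{Lemma-twist} with $\Sigma=\widetilde\Delta$ gives a maximal torus $T$ of $G$ with $\rho_T|_P=c|_P$. In particular, $T$ splits over $K$, and $Q=\rho_T(P)$ is a non-trivial $p$-subgroup of $\Omega$.

\emph{Step 2: a cocharacter that is invariant modulo $p$.} The map $u\mapsto\lambda_u$ is a cocycle on $Q$ with values in $X_*$. Coboundaries take values in $\bZ\check\Phi$, so \eqref{eq-omega} shows that $H^1(Q,X_*)\ne0$. This group is killed by $\abs Q$, so it has an element of order $p$. The exact sequence
$$X_*^Q\to(X_*/pX_*)^Q\to H^1(Q,X_*)\xrightarrow{\ p\ }H^1(Q,X_*)$$
yields $\lambda\in X_*$ with
$$u\lambda-\lambda\in pX_*\ \ (u\in Q)\qquad\text{and}\qquad\lambda\notin X_*^Q+pX_*.$$
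As $X_*/X_*^Q$ is free, there is $\eta\in X^*$ that vanishes on $X_*^Q$ and satisfies $p\nmid\pair\lambda\eta$. Vanishing on $X_*^Q$ means that
\begin{equation}\label{eq-eta}
\eta\text{ lies in the $\bQ$-span of }\{u\chi-\chi\mid u\in Q,\ \chi\in X^*\}.
\end{equation}

\emph{Step 3: the coset.} Put $Y=\sum_{\tau\in\Gal(K/k^t)}\tau\big(a\cdot d\lambda(1)\big)\in\Lie(T)(k^t)$. Since $a$ has trace $1$, for $\chi\in X^*$ we have
$$d\chi(Y)=\pair\lambda\chi+\sum_\tau\tau(a)\pair{\tau\lambda-\lambda}{\chi}.$$
The last sum has valuation at least $\val(a)+\val(p)>0$. (It is zero if $\chr k=p$.) So Lemma~\ref{Lemma-descent} applies with $\Psi=\emptyset$. It gives a coset $C$ of $T$, of non-exceptional depth in $\bZ_{(p)}$, with $\ell_C(\eta)\ne0$.

If $C$ satisfies condition (b) of Theorem~\ref{Thm-coset}, then $Q\subset W(\Phi_C)$. Then $\eta\in\bQ\Phi_C$ by \eqref{eq-eta}, and so (c) fails. Hence $C$ contains no good element.
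\end{proof}

\begin{proof}[Proof of Part (3)]
If all cosets contain good elements, then all maximal tori are tame by Proposition~\ref{Prop-torus}. By Corollary~\ref{Cor-tame}, tameness of all tori is equivalent to $p\nmid N(G)$.

Conversely, assume that $p\nmid N(G)$. For an absolutely simple group $H$, every bad prime and every prime factor of the index of connection divides $N(H)$. Indeed, in the first three rows of Table~\ref{table-N} these primes are the prime factors of $md$, of $2$ and of $6$, respectively, and in every type they divide $\abs W$ (compare \cite[Lemma~3.2 and Remark~3.4]{Fintzen}). Since $z_G$ divides the index of connection of $\Phi$, we conclude that $p$ is good and $p\nmid z_G$. All maximal tori are tame, so Part (1) finishes the proof.
\end{proof}

\begin{Rem}\label{Rem-char-p}
Consider Lie algebra cosets when $\chr k=p$. By Theorem~\ref{Thm-exist}, the property in Part (1) always holds, and the property in Part (2) holds whenever $p$ is not a torsion prime for $G$. We have not determined whether this last condition is necessary.

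Part (3) remains true for $p>2$. If all tori are tame, then Theorem~\ref{Thm-exist} provides the good elements. Conversely, if all cosets of $T$ contain good elements, the proof of Proposition~\ref{Prop-torus} gives $d(\tau\chi-\chi)=0$ for all $\tau\in P$ and $\chi\in X^*$. So $\rho_T(P)$ acts trivially on $X^*/pX^*$. For odd $p$ the kernel of $\GL_n(\bZ)\to\GL_n(\bF_p)$ is torsion free, so $T$ is tame. For $p=2$, Part (3) fails for $\SL_2$. This group has wild tori, but the Lie algebra of every maximal torus consists of the scalar matrices, and all non-zero scalars are good.
\end{Rem}

\end{document}
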